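\documentclass[12pt,a4paper]{article}

\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{mathrsfs}
\usepackage{a4wide}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\let\scr\mathscr
\def\Pb{\mathbf{P}}
\def\Ex{\mathbf{E}}
\def\RR{\mathbb{R}}
\def\II{\mathbf{I}}
\def\JJ{\mathbf{J}}
\def\Id{\mathrm{Id}}
\def\tr{\operatorname{tr}}
\def\dd{\mathrm{d}}
\def\ve{\varepsilon}
\def\vt{\vartheta}

\begin{document}

\title{Efficient Adaptive Filtration of Hidden Diffusion Processes with Low
Noise in Observations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A nonlinear multidimensional diffusion process is observed through an
invertible map in white noise of intensity $\ve\to0$, and the coefficients
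depend on an unknown parameter. We find the exact local asymptotic minimax risk
of estimating the optimal filter and construct a finite-dimensional recursive
filter which attains it. The rate is $\sqrt\ve$ in general and $\ve$ when the
observation map is known. In the latter case the earlier bound, obtained for
scalar linear systems, equals zero. We also prove that the model is locally
asymptotically mixed normal and that a One-step MLE-process is asymptotically
efficient. For discrete observations with non-vanishing Gaussian errors the
same proof gives the efficiency bound conjectured by Gloter and Jacod.
\end{abstract}

\section{Introduction}

The optimal filter of a partially observed system can be computed only if the
coefficients of the system are known. When they contain unknown parameters,
these have to be estimated from the same observations. One then wants to know
how much accuracy is necessarily lost, and which recursive algorithm loses no
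more than that. We answer both questions for nonlinear multidimensional
diffusion processes observed with low noise.

For linear systems Kutoyants developed a scheme in three steps: a preliminary
estimator, a One-step MLE-process, and the substitution of this process in the
filtering equations. It was applied to small noise in both equations
\cite{KZ21}, \cite{Kut25}, to large samples \cite{Kut23} and, building on
\cite{Kut19}, to small noise in the observations only \cite{Kut20}. The last
work is our starting point. An adaptive extended Kalman filter for low noise
observations is the subject of \cite{KutE}, but we know of no lower bound in the
nonlinear case. Approximate nonlinear filters with known coefficients were
obtained by Katzur, Bobrovsky and Schuss \cite{KBS84} and by Picard
\cite{Pic86}, \cite{Pic91}; in dimension one \cite{Pic86} contains filters of
higher order. For discrete noisy observations Gloter and Jacod proved local
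asymptotic normality when the hidden process is a Gaussian martingale
\cite{GJ1}, and conjectured that their estimators remain optimal for general
diffusions \cite{GJ2}. Ogihara \cite{Ogi18} also states this problem as open.

Consider the system
\begin{align}
\label{Y}
\dd Y_t&=a(\vt,t,Y_t)\,\dd t+b(\vt,t,Y_t)\,\dd V_t,\qquad Y_0=y_0,\\
\label{X}
\dd X_t&=f(\vt,t,Y_t)\,\dd t+\ve\sigma(t)\,\dd W_t,\qquad X_0=0,\qquad 0\le t\le T,
\end{align}
in $\RR^k$, with independent Wiener processes $V,W$ and
$\vt\in\Theta\subset\RR^d$. From $X^t=(X_s,0\le s\le t)$ we have to estimate
$m(\vt,t)=\Ex_\vt(Y_t|X^t)$. The adaptive filter of \cite{Kut20} (Theorem 2 and
the remarks after it, in the arXiv version) concerns $k=d=1$ and the
coefficients $a(\vt,t)y$, $b(\vt,t)$, $f(\vt,t)y$. The minimax quadratic risk
given there is
\begin{equation}
\label{old}
\ve\,\frac{\dot f(\vt,t)^2\,\Ex_\vt Y_t^2}{f(\vt,t)^2}
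\left(\int_0^t\frac{[\partial_\vt(fb)]^2}{2fb\sigma}\,\dd s\right)^{-1}+o(\ve),
\end{equation}
where the dot is the derivative in $\vt$. We improve this result in the
following ways.

\begin{enumerate}
\item The system may be nonlinear and multidimensional, with volatility
depending on the hidden state. Then the optimal filter is in general
infinite-dimensional and the Fisher information $\II_t$ is random. We prove
local asymptotic mixed normality (LAMN, Theorem \ref{T1}), construct an
efficient One-step MLE-process (Theorem \ref{T2}), and give a
finite-dimensional filter which attains the minimax bound (Theorem \ref{T3},
the main result).

\item If $f$ does not depend on $\vt$, which is the basic case of unknown
volatility, the main term of \eqref{old} vanishes. We show that the minimax
risk is then of order $\ve^2$ and find its constant. For $f=y$ and
$\sigma=\Id$ the risk is
\[
\ve^2\,\Ex_\vt\frac{\dd}{\dd t}\ln\det\II_t+o(\ve^2).
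\]
The same filter is efficient at both rates.

\item The information contains a term coming from the initial value. Because of
it, \eqref{old} is not a lower bound when $y_0\dot f(\vt,0)\ne0$
(Example \ref{E1}).

\item No information is lost on the learning interval. This interval therefore
need not shrink, and identifiability near $t=0$ is not required.
\end{enumerate}
Theorem \ref{T4} carries these results over to discrete observations.

The main difficulty is that both the likelihood and the risk at rate $\ve$
require the optimal filter up to $o(\ve)$. We obtain it from the infinite chain
of equations for the conditional Hermite moments of the filtering error. An
integration by parts in the spirit of Picard \cite{Pic91} bounds these moments,
and a weighted energy inequality shows that only the first three matter.
Finite systems of cumulant equations in another asymptotics, that of small
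state noise, appear in \cite{Kur26}.

\section{Model of observations}

Suppose that $\sigma(t)$ is invertible and that $F=\sigma^{-1}f$ is of class
${\cal C}^{1,2}$ in $(t,y)$ and a diffeomorphism of $\RR^k$ in $y$, with inverse
$g(\vt,t,\cdot)$. Put $Z_t=F(\vt,t,Y_t)$ and replace $X$ by
$\int\sigma^{-1}\dd X$. By It\^o's formula and L\'evy's theorem, with a new
Wiener process $V$ independent of $W$,
\begin{align}
\label{Z}
\dd Z_t&=A(\vt,t,Z_t)\,\dd t+S(\vt,t,Z_t)\,\dd V_t,\qquad Z_0=z_0(\vt),\\
\label{XZ}
\dd X_t&=Z_t\,\dd t+\ve\,\dd W_t,\qquad\qquad
m(\vt,t)=\Ex_\vt\bigl(g(\vt,t,Z_t)\,|\,X^t\bigr).
\end{align}
Here $S$ is the symmetric positive root of
$\Sigma=\partial_yF\,bb^\top\partial_yF^\top$. From now on the model is
\eqref{Z}--\eqref{XZ}, and $g$ may be any vector function satisfying
${\scr A}_3$ below. The set $\Theta$ is open, bounded and convex. A dot, a prime
and $\partial$ denote derivatives in $\vt$, $t$ and $z$. We write
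$\dot S_j=\partial S/\partial\vt_j$ and $\dot S[u]=\sum_ju_j\dot S_j$. Norms of
matrices and tensors are Euclidean.

\medskip
\noindent{\it Conditions ${\scr A}$} (on $\bar\Theta\times[0,T]\times\RR^k$).
\begin{description}
\item[${\scr A}_1$.] $\kappa\,\Id\le S\le K\,\Id$ with $\kappa>0$. The
derivatives of $S$ of orders 1 and 2 in $(\vt,z)$ are bounded and continuous.
The functions $S,\dot S$ are uniformly $\frac12$-H\"older in $t$.
\item[${\scr A}_2$.] $A$ is continuous, its derivatives of orders 1 and 2 in $z$
are bounded and continuous, and
$|A(\theta,t,z)-A(\vt,t,z)|\le K(1+|z|)|\theta-\vt|$.
\item[${\scr A}_3$.] $z_0\in{\cal C}^2(\bar\Theta)$. The derivatives of $g$ of
order at most 2 in $(\vt,z)$ and of order 3 in $z$ are continuous and bounded
by a polynomial in $|z|$.
\end{description}

The Fisher information is the random $d\times d$ matrix
\begin{equation}
\label{I}
\II_t=\dot z_0^\top S(\vt,0,z_0)^{-1}\dot z_0
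+\frac12\int_0^t\Bigl[\tr\bigl(\dot S_iS^{-1}\dot S_j\bigr)(\vt,s,Z_s)\Bigr]_{i,j}\dd s .
\end{equation}
Fix a learning time $\tau\in(0,T)$ and put
\[
{\cal D}(\theta)=|z_0(\theta)-z_0(\vt)|^2+\int_0^\tau
|\Sigma(\theta,s,Z_s)-\Sigma(\vt,s,Z_s)|^2\dd s,\qquad
\chi=\inf_{\theta\in\bar\Theta\setminus\{\vt\}}\frac{{\cal D}(\theta)}{|\theta-\vt|^2}.
\]
\begin{description}
\item[${\scr B}$.] $\Pb_\vt(\chi>0)=1$ for every $\vt\in\Theta$.
\item[${\scr B}_+$.] For every $q>0$, $\Ex_\vt\chi^{-q}$ is bounded on compact
subsets of $\Theta$.
\end{description}
Condition ${\scr B}$ says that $\vt$ is identified by the noiseless path on
$[0,\tau]$ and that $\II_\tau$ is nonsingular. Condition ${\scr B}_+$, of the
kind used by Uchida and Yoshida \cite{UY13}, is needed only for unbounded
losses.

The variable $\chi$ is bounded, and letting $\theta\to\vt$ along a line shows
that $\II_\tau\ge c\chi\,\Id$ with $c>0$. It is lower semicontinuous in
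$(\vt,Z)\in\Theta\times{\cal C}[0,T]$. Indeed, let $(\vt_n,Z^n)\to(\vt,Z)$ and
take almost minimizing $\theta_n$ such that both $\theta_n$ and the direction
of $\theta_n-\vt_n$ converge. The ratios then tend either to one of the ratios
defining $\chi$ or to a limit of these along a line. Consequently, under
${\scr B}$ the variable $\chi^{-1}$ is tight under $\Pb_{\vt_\ve}$ whenever
$\vt_\ve\to\vt_0\in\Theta$.

Throughout, $\vt$ is the true value, $\pi_t(\cdot)=\Ex_\vt(\cdot|X^t)$, and
$\|\cdot\|_q$ is the norm of $L^q(\Pb_\vt)$. We write $F=O(r)$ if for
{\it every} $q\ge2$ we have $\|F\|_q\le C_qr$ for $\ve\le\ve_q$, uniformly in
the values of $\vt$ and $t$ considered. The symbol $o(r)$ has the analogous
meaning. Bounding a maximum by a sum of high powers gives the rule
\begin{equation}
\label{max}
F_i=O(r)\ \text{uniformly in}\ i\le\ve^{-C}\quad\text{implies}\quad
\max_i|F_i|=O(r\ve^{-\delta})\ \text{for all}\ \delta>0 .
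\end{equation}

We use the following facts from \cite{LS01}, Chapters 7 and 8. The innovation
$\bar W_t=\ve^{-1}(X_t-\int_0^t\pi_s(Z_s)\dd s)$ is a Wiener process in the
filtration of $X$. If
$\dd\psi=\alpha\,\dd t+\gamma_1^\top\dd V+\gamma_2^\top\dd W$, with all moments
bounded on $[0,T]$, then
\begin{equation}
\label{FKK}
\dd\pi_t(\psi)=\pi_t(\alpha)\,\dd t+\bigl[\pi_t(\gamma_2)+\ve^{-1}
\bigl(\pi_t(\psi Z)-\pi_t(\psi)\pi_t(Z)\bigr)\bigr]^\top\dd\bar W_t .
\end{equation}
The law of $X^t$ is equivalent to the law ${\bf Q}$ of $\ve W$ on $[0,t]$, with
density
\begin{equation}
\label{L}
L(\vt,X^t)=\exp\Bigl(\frac1{\ve^2}\int_0^t\pi_s(Z_s)^\top\dd X_s
-\frac1{2\ve^2}\int_0^t|\pi_s(Z_s)|^2\dd s\Bigr).
\end{equation}
The Bayes formula provides versions of $L$ and $m$ measurable in $(\vt,X^t)$.

\section{Approximation of the filter}

Let $\theta_t\in\bar\Theta$ be progressively measurable in the filtration of
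$X$; it may be a constant. Put $\dd\nu_t=\ve^{-1}(\dd X_t-M_t\dd t)$ and define
a vector $M_t$, a symmetric matrix $P_t$ and symmetric tensors $c_n(t)$ of
orders $n=1,2,3$ by
\begin{align}
\label{MP}
&\dd M=P\,\dd\nu,\qquad \ve P'=\Sigma(\theta_t,t,M)-P^2,\qquad
M_0=z_0(\theta_0),\quad P_0=0,\\
\label{c}
&\dd c_n=\ve^{-1}\bigl(s_n-P^{[n]}c_n\bigr)\dd t+\ve^{-1/2}c_{n+1}\,\dd\nu,
\qquad c_n(0)=0,\quad c_4\equiv0 .
\end{align}
Here $P^{[n]}$ is the sum of the actions of $P$ on each of the $n$ indices,
$c_{n+1}\dd\nu$ is a contraction in one index, and
\[
s_1=A,\qquad s_2=0,\qquad
s_3^{ijr}=\sum_l\bigl(P_{il}\,\partial_l\Sigma_{jr}+P_{jl}\,\partial_l\Sigma_{ir}
+P_{rl}\,\partial_l\Sigma_{ij}\bigr).
\]
The output of the filter is
\begin{equation}
\label{out}
{\sf m}_t(\theta)=g+\ve\Bigl(\partial g\;c_1+\frac12\sum_{i,j}P_{ij}\,
\partial_i\partial_jg\Bigr).
\end{equation}
In the last two displays $A,\Sigma,g$ are taken at $(\theta_t,t,M_t)$.

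The extreme eigenvalues $\lambda$ of $P$ satisfy
$\kappa^2-\lambda^2\le\ve\lambda'\le K^2-\lambda^2$ almost everywhere. Hence
\begin{equation}
\label{Pb}
p_t\,\Id\le P_t\le K\,\Id,\qquad p_t=\kappa\tanh(\kappa t/\ve).
\end{equation}
Given $P$, the other equations are linear, so the system has a unique solution
on $[0,T]$. Most estimates below come from one lemma.

\begin{lemma}
\label{L1}
Let $B$ be a Wiener process and let $x$, with values in a Euclidean space,
satisfy for $t\ge r$
\[
\dd x=\ve^{-1}(F_t-{\cal L}_tx)\,\dd t+\ve^{-1/2}G_t\,\dd B_t,
\]
where the linear operators ${\cal L}_t$ satisfy
$\langle y,{\cal L}_ty\rangle\ge p_t|y|^2$. Then for $q\ge2$
\[
\|x_t\|_q^2\le C_q\Bigl(e^{-2\kappa(t-r)/\ve}\|x_r\|_q^2+\frac1\ve\int_r^t
e^{-\kappa(t-s)/\ve}\bigl(\|F_s\|_q^2+\|G_s\|_q^2\bigr)\dd s\Bigr).
\]
If $G=0$, the processes need not be adapted.
\end{lemma}

\begin{proof}
Let $\omega_t=\cosh(\kappa t/\ve)$ and $y=\omega x$. Since $\ve\omega'=p\omega$,
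\[
\dd|y|^2\le\ve^{-1}\bigl(2\omega|y||F|+\omega^2|G|^2\bigr)\dd t
+2\ve^{-1/2}\omega\langle y,G\,\dd B\rangle .
\]
After localization, the Burkholder--Davis--Gundy, Young and Minkowski
inequalities give
\[
\Bigl\|\sup_{r\le s\le t}|y_s|\Bigr\|_q\le C_q\Bigl(\|y_r\|_q+\frac1\ve\int_r^t
\omega_s\|F_s\|_q\dd s+\Bigl(\frac1\ve\int_r^t\omega_s^2\|G_s\|_q^2\dd s\Bigr)^{1/2}\Bigr).
\]
It remains to use $\omega_s/\omega_t\le2e^{-\kappa(t-s)/\ve}$ and the
Cauchy--Schwarz inequality.
\end{proof}

Put
\[
\beta_t=\sqrt\ve+e^{-\kappa t/(4\ve)},\qquad\text{so that}\qquad
\int_0^T\beta_t^2\,\dd t\le C\ve .
\]
By Lemma \ref{L1}, $x_0=O(1)$ and $F,G=O(\beta)$ imply $x=O(\beta)$. For the
normalized error $\xi_t=(Z_t-M_t)/\sqrt\ve$ we have
$\dd\nu=\dd W+\ve^{-1/2}\xi\,\dd t$ and
\begin{equation}
\label{xi}
\dd\xi=\ve^{-1}\bigl(\sqrt\ve A(Z)-P\xi\bigr)\dd t
+\ve^{-1/2}\bigl(S(Z)\,\dd V-P\,\dd W\bigr),
\end{equation}
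where the arguments $\vt,t$ are omitted. Hence, whatever the process $\theta_t$
with nonrandom $\theta_0$,
\begin{equation}
\label{xib}
\xi_t=O\bigl(1+|\xi_0|e^{-\kappa t/\ve}\bigr).
\end{equation}
In the rest of this section $\theta_t\equiv\vt$. Then $\xi=O(1)$, and Lemma
\ref{L1}, applied for $n=3,2,1$, gives $c_n=O(1)$.

\begin{lemma}
\label{L2}
There is an $X^t$-measurable $R_t=O(1)$ such that for every polynomial $\phi$
with $X^t$-measurable coefficients
\[
\bigl|\pi_t\bigl(\xi_t\phi(\xi_t)-P_t\nabla\phi(\xi_t)\bigr)\bigr|^2\le
\ve R_t\,\pi_t\bigl(\phi(\xi_t)^2+|\nabla\phi(\xi_t)|^2\bigr).
\]
\end{lemma}

\begin{proof}
We integrate by parts in a direction which leaves $X$ unchanged. Let
$\dd{\cal B}=\partial A(Z)\dd t+\sum_j\partial S^{(j)}(Z)\dd V^j$, where
$S^{(j)}$ are the columns of $S$. Recall two facts (\cite{Nua06}, Proposition
1.3.11 and Theorem 2.2.1). If $\alpha,\gamma$ are adapted and square
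integrable, then the Malliavin derivative of $\Psi\in\mathbb{D}^{1,2}$ in the
direction $(\int\alpha\,\dd s,\int\gamma\,\dd s)$ of $(V,W)$ has expectation
$\Ex[\Psi\int(\alpha^\top\dd V+\gamma^\top\dd W)]$. The derivative $h_t$ of
$Z_t$ in this direction solves $\dd h=\dd{\cal B}\,h+S(Z)\alpha\,\dd t$,
$h_0=0$.

Define matrices $\Phi,Q$ and a vector $\bar\xi$, with $\Phi_0=\Id$, $Q_0=0$,
$\bar\xi_0=0$, by
\begin{gather*}
\ve\Phi'=P\Phi,\qquad \dd Q=\ve^{-1}\bigl(\Sigma(Z)-QP\bigr)\dd t+\dd{\cal B}\,Q,\\
\dd\bar\xi=-\ve^{-1}P\bar\xi\,\dd t+\ve^{-1/2}\bigl(S(Z)\dd V-Q^\top\dd W\bigr).
\end{gather*}
For $y\in\RR^k$ take $\alpha=\ve^{-1/2}S(Z)\Phi y$. Then $h=\sqrt\ve\,Q\Phi y$.
Take $\gamma=-h/\ve$. The derivative of $X_s$ is
$\int_0^s(h+\ve\gamma)\dd r=0$, and
\[
\int_0^t(\alpha^\top\dd V+\gamma^\top\dd W)=y^\top\Phi_t^\top\bar\xi_t .
\]
Apply the first fact to a monomial in $Z_t$ multiplied by a smooth compactly
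supported function of finitely many $X_s$, $s\le t$. Since $M_t,\Phi_t$ are
$X^t$-measurable and $\Phi_t$ is invertible, we get
$\pi_t(\bar\xi\,\phi(\xi))=\pi_t(Q^\top\nabla\phi(\xi))$. By the Cauchy--Schwarz
inequality the required bound holds with
\[
R_t=\ve^{-1}\pi_t\bigl(|\xi_t-\bar\xi_t|^2+|Q_t-P_t|^2\bigr).
\]

Lemma \ref{L1} applies to $Q-P$ with ${\cal L}x=xP$,
$F=\Sigma(Z)-\Sigma(M)+\ve\,\partial A\,Q$ and $|G|\le C\sqrt\ve|Q|$. The finite
number $\varrho=\sup_t\|Q_t-P_t\|_q$ therefore satisfies
$\varrho\le C_q\sqrt\ve(1+\varrho)$, so $Q-P=O(\sqrt\ve)$. For $\xi-\bar\xi$ we
have $F=\sqrt\ve A(Z)$ and $G=Q^\top-P$, so $\xi-\bar\xi=O(\sqrt\ve)$. Thus
$R_t=O(1)$.
\end{proof}

\begin{proposition}
\label{P1}
Let conditions ${\scr A}$ hold and define $v_1$ by
$\pi_t(Z_t)=M_t+\ve v_1(t)$. Then $v_1=O(1)$ on $[0,T]$. For every $t_0>0$,
uniformly in $t\in[t_0,T]$ and $\vt\in\Theta$,
\[
v_1(t)-c_1(t)=o(1),\qquad m(\vt,t)-{\sf m}_t(\vt)=o(\ve).
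\]
\end{proposition}

\begin{proof}
{\it Step 1. Hermite moments.} Define symmetric tensors $H_n$ and $v_n$ by the
formal power series in $\lambda\in\RR^k$
\[
{\cal E}=\exp\Bigl(\lambda^\top\xi-\frac12\lambda^\top P\lambda\Bigr)
=\sum_{n\ge0}\frac{\langle H_n(\xi,P),\lambda^{\otimes n}\rangle}{n!},\qquad
U=\pi_t({\cal E})=1+\sqrt\ve\sum_{n\ge1}\frac{\langle v_n,\lambda^{\otimes n}\rangle}{n!}.
\]
This agrees with the definition of $v_1$. Relations between series are
understood coefficientwise. The components of $H_{n+1}$ are
$\xi_i\phi-(P\nabla\phi)_i$, where $\phi$ is a component of $H_n$. So Lemma
\ref{L2} gives $v_n=O(1)$ for every $n$.

{\it Step 2. The chain of equations.} Note that
$\nabla_\lambda{\cal E}=(\xi-P\lambda){\cal E}$. By \eqref{MP}, \eqref{xi} and
It\^o's formula,
\[
\dd{\cal E}=\ve^{-1}\bigl({\cal E}\Upsilon-\lambda^\top P\nabla_\lambda{\cal E}\bigr)\dd t
+\ve^{-1/2}{\cal E}\lambda^\top\bigl(S(Z)\dd V-P\dd W\bigr),
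\]
where $\Upsilon=\sqrt\ve\,\lambda^\top A(Z)+\frac12\lambda^\top[\Sigma(Z)-\Sigma(M)]\lambda$.
By \eqref{FKK},
\begin{equation}
\label{U}
\dd U=\ve^{-1}\bigl(\pi_t({\cal E}\Upsilon)-\lambda^\top P\nabla_\lambda U\bigr)\dd t
+\ve^{-1/2}\bigl(\nabla_\lambda U-U\pi_t(\xi)\bigr)^\top\dd\bar W .
\end{equation}
We have $U=1+O(\sqrt\ve)$ and
$\pi_t({\cal E}\xi)=UP\lambda+\nabla_\lambda U=P\lambda+O(\sqrt\ve)$. Taylor's
formula at $M$ yields
\[
\frac{\pi_t({\cal E}\Upsilon)}{\sqrt\ve}=\lambda^\top A(M)+\frac12\sum_l(P\lambda)_l\,
\lambda^\top\partial_l\Sigma(M)\lambda+O(\sqrt\ve)
=\sum_{n=1}^3\frac{\langle s_n,\lambda^{\otimes n}\rangle}{n!}+O(\sqrt\ve).
\]
Hence, with $s_n=0$ for $n\ge4$, for all $n\ge1$
\begin{equation}
\label{chain}
\dd v_n=\ve^{-1}\bigl(s_n-P^{[n]}v_n+O(\sqrt\ve)\bigr)\dd t
+\ve^{-1/2}\bigl(v_{n+1}+O(\sqrt\ve)\bigr)\dd\bar W .
\end{equation}
The constants in the remainders depend on $n$.

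{\it Step 3. We show that $v_4=o(1)$.} Let $t\ge\ve$, so that
$P\ge\kappa_0\Id$ with $\kappa_0=\kappa\tanh\kappa$. Put
\[
{\sf E}_n=\frac{\Ex_\vt\langle v_n,(P^{-1})^{\otimes n}v_n\rangle}{n!},\qquad
{\sf D}_n=\frac{\Ex_\vt\langle v_n,(\Id\otimes(P^{-1})^{\otimes(n-1)})v_n\rangle}{(n-1)!}
\ge\kappa_0{\sf E}_n .
\]
We compute $\ve{\sf E}_n'$ for $n\ge4$ by It\^o's formula. The drift
$-P^{[n]}v_n$ contributes $-2{\sf D}_n$. The quadratic variation of
$v_{n+1}\dd\bar W$ contributes ${\sf D}_{n+1}$. Further,
\[
\ve(P^{-1})'=\Id-P^{-1}\Sigma(M)P^{-1}\le(1-2\gamma)\Id,\qquad
\gamma=\frac{\kappa^2}{2K^2},
\]
so the derivative of $(P^{-1})^{\otimes n}$ contributes at most
$(1-2\gamma){\sf D}_n$. Therefore
\[
\ve{\sf E}_n'\le-(1+2\gamma){\sf D}_n+{\sf D}_{n+1}+C_n\sqrt\ve .
\]
Fix $j\ge4$. The sum ${\sf V}=\sum_{n=4}^j(1+\gamma)^{-n}{\sf E}_n$ satisfies
\begin{equation}
\label{V}
\ve{\sf V}'\le-\gamma\kappa_0{\sf V}+(1+\gamma)^{-j}{\sf D}_{j+1}+C_j\sqrt\ve .
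\end{equation}

To bound ${\sf D}_{j+1}$, apply Lemma \ref{L2} to every component of the tensor
$(P^{-1/2})^{\otimes j}H_j(\xi,P)=H_j(P^{-1/2}\xi,\Id)$ and sum. This gives
\[
j!\,{\sf D}_{j+1}\le\Ex_\vt\bigl[R_t\,\pi_t\bigl(\Psi_j(P^{-1/2}\xi)\bigr)\bigr],\qquad
\Psi_j(x)=|H_j(x,\Id)|^2+\kappa_0^{-1}|\nabla H_j(x,\Id)|^2 .
\]
Expand $\Psi_j$ in Hermite polynomials. By Step 1,
$\pi_t(\Psi_j(P^{-1/2}\xi))$ differs by $O(\sqrt\ve)$ from the mean of $\Psi_j$
under the standard Gaussian law, which is $j!\binom{j+k-1}{k-1}(1+j/\kappa_0)$.
Since $R_t$ does not depend on $j$,
\[
{\sf D}_{j+1}\le Cj^{k}+C_j\sqrt\ve
\]
with $C$ independent of $j$. As ${\sf V}(\ve)\le C_j$, inequality \eqref{V}
implies
\[
\limsup_{\ve\to0}\ \sup_{\vt\in\Theta}\ \sup_{t_0\le t\le T}{\sf E}_4\le
Cj^k(1+\gamma)^{-j}.
\]
Letting $j\to\infty$ gives $\|v_4\|_2\to0$. Since $v_4=O(1)$, interpolation
gives $v_4=o(1)$ on $[t_0,T]$ for every $t_0>0$.

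{\it Step 4.} By the definitions of $\nu$ and $\bar W$,
\begin{equation}
\label{nu}
\dd\nu=\dd\bar W+v_1\dd t .
\end{equation}
Subtract \eqref{c} from \eqref{chain}. Lemma \ref{L1} applies to $v_n-c_n$ with
$F=O(\sqrt\ve)$ and $G=v_{n+1}-c_{n+1}+O(\sqrt\ve)$. Using it with $r=t_0/2$ for
$n=3,2,1$ in turn, we get $v_n-c_n=o(1)$ on every $[t_0,T]$. Finally, expand
$g(\vt,t,M+\sqrt\ve\xi)$ to the second order, with remainder $O(\ve^{3/2})$, and
use $\pi_t(\xi)=\sqrt\ve v_1$ and $\pi_t(\xi\xi^\top)=P+\sqrt\ve v_2$.
\end{proof}

Since $v_1-c_1=O(1)$ on the whole interval, we also have
\begin{equation}
\label{vc}
\int_0^T|v_1-c_1|^2\dd t=o(1).
\end{equation}

\section{Likelihood ratio}

For a constant $\theta$ we add to \eqref{MP}--\eqref{c} an equation for the
$k\times d$ matrix $N$ with columns $N^j$, which plays the role of $\dot M$:
\begin{equation}
\label{N}
\dd N^j=-\ve^{-1}PN^j\dd t+\dot S_j(\theta,t,M)\,\dd\nu,\qquad N_0=\dot z_0(\theta).
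\end{equation}
The score and the empirical information are
\begin{equation}
\label{DJ}
\Delta_t(\theta)=\frac1{\sqrt\ve}\int_0^tN^\top(\dd\nu-c_1\dd s),\qquad
\JJ_t(\theta)=\frac1\ve\int_0^tN^\top N\,\dd s .
\end{equation}
Below, letters without a tilde correspond to the true value $\vt$, and letters
with a tilde to $\theta=\vt+\sqrt\ve u\in\bar\Theta$. The symbol $O_u(r)$ means
$O((1+|u|)^cr)$ with an absolute constant $c$. Put
\[
\mu=\frac{\tilde M-M}{\sqrt\ve},\qquad \Pi=\frac{\tilde P-P}{\sqrt\ve},\qquad
\psi=\frac{\mu}{\sqrt\ve}+\tilde c_1-c_1 .
\]

\begin{lemma}
\label{L3}
On $[0,T]$ we have $P_t=S(\vt,t,Z_t)+O(\beta_t)$, $N=O(\beta)$ and
\begin{equation}
\label{sens}
\psi=\ve^{-1/2}Nu+O_u(\beta),\qquad \tilde N=N+O_u(\sqrt\ve\beta).
\end{equation}
Moreover,
\begin{equation}
\label{lin}
\sup_{t\le T}\Bigl(|\Delta_t(\theta)-\Delta_t(\vt)+\JJ_t(\vt)u|
+|\JJ_t(\theta)-\JJ_t(\vt)|\Bigr)=O_u(\sqrt\ve).
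\end{equation}
\end{lemma}

\begin{proof}
Every estimate of a solution below is an application of Lemma \ref{L1}. By
\eqref{nu}, a term $H\dd\nu$ contributes $\sqrt\ve H$ to $G$ and $\ve Hv_1$ to
$F$. Thus $N=O(\beta)$.

Fix $t$ and let $S_*=S(\vt,t,Z_t)$. The difference $x_s=P_s-S_*$, $s\le t$, has
${\cal L}x=Px+xS_*$, $G=0$ and
$F_s=\Sigma(\vt,s,M_s)-S_*^2=O(\sqrt\ve+\sqrt{t-s})$. Hence
$P_t-S_*=O(\beta_t)$.

Next, $\dd\tilde\nu=\dd\nu-\ve^{-1/2}\mu\,\dd t$, and
\begin{align}
\label{Pi}
\ve\Pi'&=\ve^{-1/2}\bigl[\Sigma(\theta,t,\tilde M)-\Sigma(\vt,t,M)\bigr]
-\tilde P\Pi-\Pi P,\\
\label{mu}
\dd\mu&=-\ve^{-1}\tilde P\mu\,\dd t+\Pi\,\dd\nu .
\end{align}
By \eqref{xib}, $\tilde\xi=O_u(1)$. So $\tilde c_n=O_u(1)$ and
$\mu=\xi-\tilde\xi=O_u(1)$. Now \eqref{Pi} gives $\Pi=O_u(1)$, and then
\eqref{mu} gives $\mu=O_u(\beta)$.

For fixed $t$ let $\Pi_*=\dot S(\vt,t,Z_t)[u]$, so that
$S_*\Pi_*+\Pi_*S_*=\dot\Sigma(\vt,t,Z_t)[u]$. The difference $\Pi_s-\Pi_*$ has
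$G=0$ and
\begin{equation}
\label{FPi}
F_s=\ve^{-1/2}\bigl[\Sigma(\theta,s,\tilde M_s)-\Sigma(\vt,s,M_s)\bigr]
-\tilde P_s\Pi_*-\Pi_*P_s .
\end{equation}
This is $O_u(\beta_s+\sqrt{t-s})$. Hence
$\Pi_t=\dot S(\vt,t,M_t)[u]+O_u(\beta_t)$. In the equation
\begin{equation}
\label{muN}
\dd(\mu-Nu)=-\ve^{-1}\bigl[P(\mu-Nu)+\sqrt\ve\,\Pi\mu\bigr]\dd t
+\bigl(\Pi-\dot S(\vt,t,M)[u]\bigr)\dd\nu
\end{equation}
the initial value is $O_u(\sqrt\ve)$ and $F,G=O_u(\sqrt\ve\beta)$. So
$\mu=Nu+O_u(\sqrt\ve\beta)$.

The difference $\tilde c_n-c_n$ has ${\cal L}=\tilde P^{[n]}$,
$G=\tilde c_{n+1}-c_{n+1}$ and
\[
F=\tilde s_n-s_n-\sqrt\ve\,\Pi^{[n]}c_n-\tilde c_{n+1}\mu+\sqrt\ve\,Gv_1,
\]
where $\tilde s_n-s_n=O_u(\sqrt\ve)$. So $\tilde c_n-c_n=O_u(\beta)$ for
$n=3,2,1$. The difference $\tilde N^j-N^j$ starts from $O_u(\sqrt\ve)$ and has
${\cal L}=\tilde P$, $G=O_u(\ve)$ and
\[
F=-\sqrt\ve\bigl(\Pi N^j+\dot S_j(\theta,t,\tilde M)\mu\bigr)+O_u(\ve^{3/2})
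=O_u(\sqrt\ve\beta).
\]
This proves \eqref{sens}. Finally,
\[
\Delta_t(\theta)=\ve^{-1/2}\int_0^t\tilde N^\top(\dd\nu-c_1\dd s-\psi\,\dd s),\qquad
\dd\nu-c_1\dd s=\dd\bar W+O(1)\,\dd s .
\]
Substituting \eqref{sens} here and in $\JJ_t(\theta)$ and using
$\int\beta^2\le C\ve$, we obtain \eqref{lin}.
\end{proof}

The limit objects are defined as follows. Let $Z$ solve \eqref{Z} with
$\vt=\vt_0$. Given $Z$, let $\Delta^\circ$ be a centered Gaussian process with
independent increments and covariance $\II_t$. Let $\Xi_t$ be the $k\times d$
matrix with columns
\[
\Xi_t^j=\int_0^\infty e^{-rS(\vt_0,t,Z_t)}\dot S_j(\vt_0,t,Z_t)\,\dd B_r,
\]
where $B$ is a $k$-dimensional Wiener process independent of
$(Z,\Delta^\circ)$. Note that $\Ex(\Xi_t^\top\Xi_t|Z)=\II_t'$.

\begin{lemma}
\label{L4}
For every $t_0>0$,
\begin{equation}
\label{JI}
\sup_{t_0\le t\le T}|\JJ_t(\vt)-\II_t|=O(\ve^{1/3}).
\end{equation}
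If $\vt=\vt_\ve\to\vt_0\in\Theta$ and $t\in[t_0,T]$, then
$(Z,\Delta(\vt),N_t/\sqrt\ve)\Longrightarrow(Z,\Delta^\circ,\Xi_t)$ in
${\cal C}[0,T]\times{\cal C}[t_0,T]\times\RR^{k\times d}$.
\end{lemma}

\begin{proof}
Write $N=\hat N+\check N$, where $\ve\hat N'=-P\hat N$, $\hat N_0=\dot z_0$.
Then $|\hat N_t|\le Ce^{-\kappa t/\ve}$ and $\check N=O(\sqrt\ve)$, so the mixed
terms in $\JJ_t$ are $O(\sqrt\ve)$.

Let $S_0=S(\vt,0,z_0)$. The matrix $P^0_t=S_0\tanh(S_0t/\ve)$ solves
$\ve P'=S_0^2-P^2$, and Lemma \ref{L1} gives $P-P^0=O(\sqrt\ve+\sqrt t)$. The
function $\cosh(S_0t/\ve)^{-1}\dot z_0$ solves $\ve x'=-P^0x$. By the same lemma
it differs from $\hat N_t$ by $O(\sqrt\ve\beta_t)$. Hence for $t\ge t_0$
\[
\frac1\ve\int_0^t\hat N^\top\hat N\,\dd s=\dot z_0^\top S_0^{-1}\dot z_0+O(\sqrt\ve).
\]
On $[\ve,T]$ the matrix $P^{-1}$ is bounded, and $\ve(P^{-1})'=O(\beta)$ by
Lemma \ref{L3}. It\^o's formula gives there
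\begin{align*}
\dd\bigl(\check N^{i\top}P^{-1}\check N^j\bigr)&=\Bigl[-\frac2\ve\check N^{i\top}\check N^j
+\tr\bigl(\dot S_iS^{-1}\dot S_j\bigr)(\vt,t,Z_t)+O(\beta)\Bigr]\dd t+O(\sqrt\ve)\,\dd\bar W,\\
\dd\bigl(P^{-1}N^j\bigr)&=\ve^{-1}\bigl[-N^j+O(\beta^2)\bigr]\dd t+O(1)\,\dd\bar W .
\end{align*}
Integrating the first relation, we get $\JJ_t=\II_t+O(\sqrt\ve)$ for each
$t\ge t_0$. Since $\JJ_t$ is increasing and $\II_t$ is Lipschitz, \eqref{max} on
a grid of step $\sqrt\ve$ gives \eqref{JI}. The second relation gives
\begin{equation}
\label{intN}
\ve^{-1/2}\int_0^tN\,\dd s=O(\sqrt\ve).
\end{equation}

We next express the three components through $\bar W$. By \eqref{nu} and
\eqref{vc}, $\Delta(\vt)$ is uniformly $o(1)$-close to
$\bar\Delta=\ve^{-1/2}\int_0^\cdot N^\top\dd\bar W$, which is tight in
${\cal C}[t_0,T]$ by Kolmogorov's criterion. With $r=t-\sqrt\ve$, Lemma
\ref{L1} on $[r,t]$ gives $N_t^j/\sqrt\ve=\bar\Xi^j+O(\ve^{1/4})$, where
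\[
\bar\Xi^j=\ve^{-1/2}\int_r^te^{-S(\vt,r,M_r)(t-s)/\ve}\,\dot S_j(\vt,r,M_r)\,\dd\bar W_s .
\]
The conditional covariance of $\xi$ is $P+O(\sqrt\ve)$. So by \eqref{FKK} the
process $\hat Z_s=\pi_s(Z_s)=Z_s+O(\sqrt\ve)$ satisfies
\[
\dd\hat Z=\bigl[A(\vt,s,\hat Z)+O(\sqrt\ve)\bigr]\dd s
+\bigl[S(\vt,s,\hat Z)+O(\beta)\bigr]\dd\bar W .
\]
Let $Z^\circ$ be the strong solution of \eqref{Z} with parameter $\vt_0$,
driven by $\bar W$. By Gronwall's lemma $\sup_s\|Z_s-Z_s^\circ\|_2\to0$. Both
processes are tight, so $\sup_s|Z_s-Z_s^\circ|\to0$ in probability. Thus
$(\bar W,Z,\bar\Delta,\bar\Xi)$ is tight, and in any limit point
$(w,Z,\Delta^*,\Xi^*)$ the process $Z$ is the strong solution driven by $w$.

Let $l$ be a linear form in $\bar\Xi$ and finitely many values of $\bar\Delta$.
Let ${\cal Q}(Z)$ be the conditional variance of $l(\Delta^\circ,\Xi_t)$, a
bounded continuous functional. For a nonrandom step function $\alpha$, the
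variable $l(\bar\Delta,\bar\Xi)+\int_0^T\alpha^\top\dd\bar W$ is the terminal
value of a continuous martingale ${\cal M}$ with
\[
\langle{\cal M}\rangle_T={\cal Q}(Z)+\int_0^T|\alpha|^2\dd s+o(1).
\]
This follows from \eqref{JI} and \eqref{intN}; the mixed terms containing
$\bar\Xi$ are $O(\ve^{1/4})$ by the Cauchy--Schwarz inequality on $[r,t]$. Stop
${\cal M}$ when its bracket reaches $\sup{\cal Q}+\int|\alpha|^2+1$ and pass to
the limit in $\Ex\exp(i{\cal M}+\frac12\langle{\cal M}\rangle)=1$. We obtain
\[
\Ex\Bigl[e^{il(\Delta^*,\Xi^*)+{\cal Q}(Z)/2}\,e^{i\int\alpha^\top\dd w}\Bigr]
=\Ex\,e^{i\int\alpha^\top\dd w}.
\]
As $\alpha$ is arbitrary, $\Ex(e^{il(\Delta^*,\Xi^*)}|w)=e^{-{\cal Q}(Z)/2}$.
This identifies the limit.
\end{proof}

\begin{theorem}
\label{T1}
Let conditions ${\scr A}$ hold, $\vt\in\Theta$ and $t\in(0,T]$. Then for
bounded $u$
\[
\ln\frac{L(\vt+\sqrt\ve u,X^t)}{L(\vt,X^t)}-u^\top\Delta_t(\vt)
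+\frac12u^\top\JJ_t(\vt)u\longrightarrow0
\]
in $\Pb_\vt$-probability, and
$(\Delta_t(\vt),\JJ_t(\vt))\Longrightarrow(\II_t^{1/2}\zeta,\II_t)$, where
$\zeta\sim{\cal N}(0,\Id)$ is independent of $Z$. In particular, the model is
LAMN whenever $\II_t$ is almost surely nonsingular.
\end{theorem}

\begin{proof}
We pass to an explicit approximate density, a device used for jump diffusions
in \cite{OU21}. Let $L^\circ(\vt)$ be the expression \eqref{L} with $M+\ve c_1$
in place of $\pi_s(Z_s)$. By \eqref{vc}, uniformly in $\vt$,
\[
\ln\frac{L^\circ(\vt)}{L(\vt)}=\int_0^t(c_1-v_1)^\top\dd\bar W
-\frac12\int_0^t|c_1-v_1|^2\dd s=o(1).
\]
Under ${\bf Q}$, $L^\circ$ is a positive local martingale, so
$\int L^\circ\dd{\bf Q}\le1$. Therefore
\begin{equation}
\label{TV}
\sup_{\vt\in\Theta}\int|L^\circ(\vt)-L(\vt)|\,\dd{\bf Q}\le
2\sup_{\vt\in\Theta}\Ex_\vt\Bigl(1-\frac{L^\circ(\vt)}{L(\vt)}\Bigr)^+\longrightarrow0 .
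\end{equation}
For $\theta=\vt+\sqrt\ve u$, \eqref{sens} gives
\[
\ln\frac{L^\circ(\theta)}{L^\circ(\vt)}=\int_0^t\psi^\top(\dd\nu-c_1\dd s)
-\frac12\int_0^t|\psi|^2\dd s
=u^\top\Delta_t(\vt)-\frac12u^\top\JJ_t(\vt)u+O_u(\sqrt\ve).
\]
By \eqref{TV} at the point $\theta$, we have
$\Ex_\vt[|L(\theta)-L^\circ(\theta)|/L(\vt)]\to0$. These relations and Lemma
\ref{L4} prove the theorem.
\end{proof}

\section{Preliminary estimator}

We use local averages of the observations, as in pre-averaging \cite{JLMPV}.
Let $t_i=i\ve$ and
\[
\bar Z_i=\frac{X_{t_{i+1}}-X_{t_i}}{\ve},\qquad
\hat\Sigma_i=\frac3{2\ve}(\bar Z_{i+1}-\bar Z_i)(\bar Z_{i+1}-\bar Z_i)^\top-3\,\Id .
\]
Let $\Theta_\ve\subset\Theta$ be a $\sqrt\ve$-net with at most $C\ve^{-d/2}$
points. The preliminary estimator $\check\vt$ is the first minimizer on
$\Theta_\ve$ of
\[
{\cal U}(\theta)=|\bar Z_0-z_0(\theta)|^2+\ve\sum_{i=1}^{[\tau/\ve]-2}
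\bigl|\hat\Sigma_i-\Sigma(\theta,t_i,\bar Z_{i-1})\bigr|^2 .
\]
It depends on $X^\tau$ only. Put $\check u=(\check\vt-\vt)/\sqrt\ve$.

\begin{proposition}
\label{P2}
Under conditions ${\scr A}$, $\chi|\check u|=O(\ve^{-\delta})$ for every
$\delta>0$.
\end{proposition}

\begin{proof}
We have $\bar Z_i=Z_{t_i}+O(\sqrt\ve)$ and
\[
\bar Z_{i+1}-\bar Z_i=\frac{S(\vt,t_i,Z_{t_i})}{\ve}\int_{t_i}^{t_{i+1}}
(V_{s+\ve}-V_s)\dd s+\bigl(W_{t_{i+2}}-2W_{t_{i+1}}+W_{t_i}\bigr)+O(\ve).
\]
Let ${\cal F}_t$ be the filtration of $(V,W)$. Given ${\cal F}_{t_i}$, the main
term is centered Gaussian with covariance
$\ve(\frac23\Sigma(\vt,t_i,Z_{t_i})+2\,\Id)$. Hence
\[
\hat\Sigma_i=\Sigma(\vt,t_i,\bar Z_{i-1})+\omega_i+O(\sqrt\ve),
\]
where $\omega_i=O(1)$ is ${\cal F}_{t_{i+2}}$-measurable and
$\Ex_\vt(\omega_i|{\cal F}_{t_i})=0$. Expand the squares in
${\cal U}(\theta)-{\cal U}(\vt)$. Burkholder's inequality, applied to even and
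odd $i$ separately, shows that the mixed terms are $O(\sqrt\ve|\theta-\vt|)$.
Replacing the remaining sum by an integral makes an error of the same order.
Thus
\[
{\cal U}(\theta)-{\cal U}(\vt)={\cal D}(\theta)+O(\sqrt\ve|\theta-\vt|).
\]
By \eqref{max} the last term is at most $R\sqrt\ve|\theta-\vt|$ in absolute
value for all $\theta\in\Theta_\ve$, with $R=O(\ve^{-\delta})$. Comparing
$\check\vt$ with the point of $\Theta_\ve$ nearest to $\vt$, we get
$\chi|\check u|^2-R|\check u|\le C+R$. As $\chi$ is bounded,
$\chi|\check u|\le C+2R$.
\end{proof}

\section{One-step MLE-process}

At time $\tau$ we solve \eqref{MP}, \eqref{c}, \eqref{N} on $[0,\tau]$ for the
single value $\theta=\check\vt$, and then continue on-line. The estimator
$\check\vt$ takes finitely many values (Le Cam's discretization \cite{LCY}), so
its substitution in the stochastic integrals is well defined. Put
\begin{equation}
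\label{one}
\vt_t^\star={\rm pr}\Bigl(\check\vt+\sqrt\ve\,\bigl(\JJ_t(\check\vt)+\ve\,\Id\bigr)^{-1}
\Delta_t(\check\vt)\Bigr),\qquad \eta_t=\frac{\vt_t^\star-\vt}{\sqrt\ve},\qquad \tau\le t\le T,
\end{equation}
where ${\rm pr}$ is the projection on $\bar\Theta$.

\begin{theorem}
\label{T2}
Let conditions ${\scr A}$ and ${\scr B}$ hold and let
$\vt=\vt_\ve\to\vt_0\in\Theta$. Then:
\begin{enumerate}
\item $\sup_{\tau\le t\le T}|\eta_t-\II_t^{-1}\Delta_t(\vt)|\to0$ in probability.
\item The process $\eta$ converges in distribution in ${\cal C}[\tau,T]$ to
$(\II_t^{-1}\Delta_t^\circ,\ \tau\le t\le T)$.
\item Under ${\scr B}_+$ we have $\sup_{\tau\le t\le T}|\eta_t|=O(1)$, so that
all moments converge.
\end{enumerate}
\end{theorem}

\begin{proof}
For $\theta=\vt+\sqrt\ve u\in\Theta_\ve$ put
\[
E_t(\theta)=\JJ_t(\theta)+\ve\,\Id-\II_t,\qquad
r_t(\theta)=\Delta_t(\theta)-\Delta_t(\vt)+\II_tu .
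\]
By \eqref{lin}, \eqref{JI} and \eqref{max}, for an absolute constant $c$ and
every $\delta>0$,
\[
R=\max_{\theta\in\Theta_\ve}\ (1+|u|)^{-c}\sup_{\tau\le t\le T}
\bigl(|E_t(\theta)|+|r_t(\theta)|\bigr)=O(\ve^{1/3-\delta}).
\]
Choose $\delta$ with $(2c+3)\delta<1/12$ and consider the event
\[
\Omega_\ve=\bigl\{\chi\ge\ve^\delta,\ \chi|\check u|\le\ve^{-\delta},\
R\le\ve^{1/3-2\delta}\bigr\}.
\]
By Proposition \ref{P2},
$\Pb_\vt(\Omega_\ve^c)\le\Pb_\vt(\chi<\ve^\delta)+C_n\ve^n$ for every $n$. This
tends to zero under ${\scr B}$, and does so faster than any power of $\ve$ under
${\scr B}_+$.

On $\Omega_\ve$, for small $\ve$, we have $|\check u|\le\ve^{-2\delta}$,
$|\II_t^{-1}|\le C\ve^{-\delta}$ and
$|E_t(\check\vt)|+|r_t(\check\vt)|\le\ve^{1/4}$. The normalized error before
projection is
\[
\bar\eta_t=\bigl(\II_t+E_t(\check\vt)\bigr)^{-1}
\bigl(\Delta_t(\vt)+E_t(\check\vt)\check u+r_t(\check\vt)\bigr).
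\]
So on $\Omega_\ve$
\[
|\bar\eta_t-\II_t^{-1}\Delta_t(\vt)|\le C\ve^{1/4-3\delta}\bigl(1+|\Delta_t(\vt)|\bigr).
\]
Here $\sup_t|\Delta_t(\vt)|=O(1)$ and $\chi^{-1}$ is tight. Since $\vt_0$ is an
interior point, $\eta=\bar\eta$ with probability tending to one. This proves the
first assertion, and the second follows from Lemma \ref{L4}. For the third, use
$|\eta_t|\le|\bar\eta_t|\le C\chi^{-1}(1+|\Delta_t(\vt)|)$ on $\Omega_\ve$ and
$|\eta_t|\le C\ve^{-1/2}$ on its complement.
\end{proof}

\section{Adaptive filtration}

Solve \eqref{MP}--\eqref{c} with $\theta_s=\vt_s^\star$ for $s\ge\tau$ and with
any fixed value of $\theta_s$ for $s<\tau$. The {\it adaptive filter}
$m_t^\star$ is the corresponding output \eqref{out}. After time $\tau$ the whole
algorithm is a recursive system whose dimension depends on $k$ and $d$ only.

Fix $t\in(\tau,T]$. We consider two normalizations:
\[
\begin{array}{llll}
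\text{I. Any }g:&\varphi_\ve=\sqrt\ve,&
\Gamma_\ve=\dot g(\vt,t,Z_t),&\Gamma=\dot g(\vt_0,t,Z_t);\\[4pt]
\text{II. }g(\vt,t,\cdot)\text{ free of }\vt:&\varphi_\ve=\ve,&
\Gamma_\ve=\partial g(t,Z_t)N_t/\sqrt\ve,&\Gamma=\partial g(t,Z_t)\,\Xi_t .
\end{array}
\]

\begin{lemma}
\label{L5}
Let $\theta_s\in\bar\Theta$ be progressively measurable in the filtration of
$X$ and let $u_s=(\theta_s-\vt)/\sqrt\ve$. Suppose that $u_s=O(1)$ on
$(\tau,t]$ and $u_s-u_t=o(1)$ on $[t-\sqrt\ve,t]$. Then in both cases
\[
{\sf m}_t(\theta)-{\sf m}_t(\vt)=\varphi_\ve\bigl(\Gamma_\ve u_t+o(1)\bigr).
\]
\end{lemma}

\begin{proof}
Equations \eqref{Pi}, \eqref{mu} and the equation for $\tilde c_n-c_n$ remain
valid for variable $\theta_s$. By \eqref{Pb}, \eqref{xib} and Lemma \ref{L1},
all the processes are $O(\ve^{-C})$ on $[0,T]$. Initial values of this size are
negligible in Lemma \ref{L1} after a fixed positive time. So the proof of Lemma
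\ref{L3} gives successively, on $[\tau',t]$ for every $\tau'>\tau$,
\[
\tilde\xi,\ \tilde c_n=O(1),\qquad \Pi=O(1),\qquad \mu=O(\sqrt\ve),\qquad
\tilde c_n-c_n=O(\sqrt\ve).
\]
In particular $\tilde M_t-M_t=O(\ve)$, and case I follows from Taylor's formula.

Let $r=t-\sqrt\ve$ and $\Pi_*=\dot S(\vt,t,Z_t)[u_r]$. The expression
\eqref{FPi}, with $\theta=\theta_s$, is $o(1)$ on $[r,t]$. Hence
$\Pi_s-\dot S(\vt,s,M_s)[u_r]=o(1)$ on $[t-\sqrt\ve/2,t]$. On this interval
\eqref{muN} holds with $u=u_r$ and has $F,G=o(\sqrt\ve)$. Therefore
\[
\tilde M_t-M_t=\sqrt\ve\,N_tu_r+o(\ve)=\sqrt\ve\,N_tu_t+o(\ve).
\]
In case II the terms of order $\ve$ in \eqref{out} differ by $O(\ve^{3/2})$, and
Taylor's formula finishes the proof.
\end{proof}

Let the loss $\ell(x)\ge0$ be a continuous nondecreasing function of $|x|$. Put
\[
{\cal R}(\vt_0,t)=\Ex_{\vt_0}\,\ell\bigl(\Gamma\,\II_t^{-1/2}\zeta\bigr),
\]
where $\zeta\sim{\cal N}(0,\Id)$ is independent of $(Z,\Xi_t)$. For the
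quadratic loss ${\cal R}=\Ex_{\vt_0}\tr(\Gamma\II_t^{-1}\Gamma^\top)$.

\begin{theorem}
\label{T3}
Let conditions ${\scr A}$ and ${\scr B}$ hold, $\vt_0\in\Theta$ and
$t\in(\tau,T]$. Then in both cases I and II:
\begin{enumerate}
\item For any $X^t$-measurable estimators $\bar m_t$ and any small $\delta>0$,
\[
\liminf_{\ve\to0}\ \sup_{|\vt-\vt_0|\le\delta}\Ex_\vt\,
\ell\Bigl(\frac{\bar m_t-m(\vt,t)}{\varphi_\ve}\Bigr)\ge{\cal R}(\vt_0,t).
\]
\item If $\vt=\vt_\ve\to\vt_0$, then
$\varphi_\ve^{-1}\bigl(m_t^\star-m(\vt,t)\bigr)\Longrightarrow\Gamma\,\II_t^{-1/2}\zeta$.
\item If $\ell$ is bounded, or if $\ell$ has polynomial growth and ${\scr B}_+$
holds, then the adaptive filter is asymptotically efficient:
\[
\lim_{\delta\to0}\ \limsup_{\ve\to0}\ \sup_{|\vt-\vt_0|\le\delta}\Ex_\vt\,
\ell\Bigl(\frac{m_t^\star-m(\vt,t)}{\varphi_\ve}\Bigr)={\cal R}(\vt_0,t).
\]
\end{enumerate}
\end{theorem}

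\begin{proof}
1. We adapt the Bayesian proof of the minimax theorem for LAMN families
\cite{Jeg83}, \cite{LCY} to a random estimand. By monotone convergence we may
take $\ell$ bounded, hence uniformly continuous. Let
$\theta_u=\vt_0+\sqrt\ve u$ and
$\Lambda_\ve(u)=L(\theta_u,X^t)/L(\vt_0,X^t)$. By Theorem \ref{T1},
$\ln\Lambda_\ve(u)$ is tight under $\Pb_{\vt_0}$. So $X^t$-measurable events of
vanishing $\Pb_{\theta_u}$-probability have vanishing $\Pb_{\vt_0}$-probability.
Proposition \ref{P1} at the points $\theta_u$ and $\vt_0$, and Lemma \ref{L5},
now give for every $u$
\begin{equation}
\label{dm}
\varphi_\ve^{-1}\bigl(m(\theta_u,t)-m(\vt_0,t)\bigr)-\Gamma_\ve u\longrightarrow0
\qquad\text{in }\Pb_{\vt_0}\text{-probability}.
\end{equation}

Let $p$ be the density of ${\cal N}(0,n\,\Id)$, and let $0\le\phi\le1$ be a
continuous function on $\RR^d$ with compact support. Put
\[
T_\ve=\frac{\bar m_t-m(\vt_0,t)}{\varphi_\ve},\qquad
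\Lambda^\circ_\ve(u)=\phi\bigl(\Delta_t(\vt_0)\bigr)
\exp\Bigl(u^\top\Delta_t(\vt_0)-\frac12u^\top\II_tu\Bigr)\le e^{C|u|}.
\]
The supremum of the risk is at least
\begin{align*}
&\int_{|u|\le\delta/\sqrt\ve}\Ex_{\vt_0}\Bigl[\ell\Bigl(\frac{\bar m_t-m(\theta_u,t)}
{\varphi_\ve}\Bigr)\phi\bigl(\Delta_t(\vt_0)\bigr)\Lambda_\ve(u)\Bigr]p(u)\,\dd u\\
&\qquad\qquad\ge\Ex_{\vt_0}\int_{\RR^d}\ell(T_\ve-\Gamma_\ve u)\,
\Lambda^\circ_\ve(u)\,p(u)\,\dd u-o(1).
\end{align*}
Indeed, for each $u$ the amount by which the second integrand exceeds the first
tends to zero in probability, by Theorem \ref{T1}, \eqref{JI} and \eqref{dm},
and it is at most $Ce^{C|u|}p(u)$.

As a function of $u$, the product $\Lambda^\circ_\ve p$ is proportional to a
Gaussian density with covariance $(\II_t+n^{-1}\Id)^{-1}$. Anderson's
inequality \cite{And55} states that $\Ex\,\ell(x+G)\ge\Ex\,\ell(G)$ for a
centered Gaussian vector $G$ and any $x$. So the inner integral is at least
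\[
\varrho_n(\Gamma_\ve,\II_t)\int\Lambda^\circ_\ve(u)p(u)\,\dd u,\qquad
\varrho_n(\Gamma,\II)=\Ex_\zeta\,\ell\bigl(\Gamma(\II+n^{-1}\Id)^{-1/2}\zeta\bigr).
\]
This is a bounded continuous function of $(\Gamma_\ve,\II_t,\Delta_t(\vt_0))$.
Pass to the limit by Lemma \ref{L4}, and then let $\phi\uparrow1$. Given
$(Z,\Xi_t)$, the variable $\exp(u^\top\Delta^\circ_t-\frac12u^\top\II_tu)$ has
mean one. We obtain the lower bound $\Ex_{\vt_0}\varrho_n(\Gamma,\II_t)$, which
tends to ${\cal R}(\vt_0,t)$ as $n\to\infty$.

2. Replace $\vt_s^\star$ by its projection on the ball with center $\vt$ and
radius $n\sqrt\ve$. Since $\eta$ is tight in ${\cal C}[\tau,T]$, the new process
satisfies the hypotheses of Lemma \ref{L5}. The filter is unchanged on the event
$\{\sup_s|\eta_s|\le n\}$, whose probability is close to one for large $n$ and
small $\ve$. Together with Proposition \ref{P1} and Theorem \ref{T2} this gives
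\[
\varphi_\ve^{-1}\bigl(m_t^\star-m(\vt,t)\bigr)-\Gamma_\ve\II_t^{-1}\Delta_t(\vt)
\longrightarrow0
\]
in probability. It remains to apply Lemma \ref{L4}.

3. Under ${\scr B}_+$, Lemma \ref{L5} applies without truncation, so that
$m_t^\star-m(\vt,t)=O(\varphi_\ve)$. Under either hypothesis the risk at
$\vt_\ve$ therefore tends to ${\cal R}(\vt_0,t)$ along all sequences $\ve\to0$,
$\vt_\ve\to\vt_0$. This implies the assertion.
\end{proof}

\begin{remark}
The choice $g(\vt,t,z)=\vt$ gives $m(\vt,t)=\vt$ and $m_t^\star=\vt_t^\star$.
So Theorem \ref{T3} contains the asymptotic efficiency of the One-step
MLE-process.
\end{remark}

\begin{remark}
Suppose that ${\scr B}$ (or ${\scr B}_+$) holds for every $\tau>0$. On each
interval $(2^{-j}T,2^{1-j}T]$, $j\ge1$, use the process \eqref{one} with
$\tau=2^{-j}T$. Lemma \ref{L5} imposes nothing on $\theta_s$ for $s\le\tau$, so
the resulting single filter is efficient at every $t\in(0,T]$.
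\end{remark}

\begin{remark}
For $Y_t=g(\vt,t,Z_t)$ and any estimator $\bar m_t$ we have
\[
\Ex_\vt|Y_t-\bar m_t|^2=\Ex_\vt|Y_t-m(\vt,t)|^2+\Ex_\vt|\bar m_t-m(\vt,t)|^2 .
\]
For the quadratic loss, $\varphi_\ve^2{\cal R}$ is thus the least possible
increase of the mean square filtering error caused by not knowing $\vt$. For
$g=z$ it equals
$\ve^2\Ex_{\vt_0}\tr(\II_t^{-1}\II_t')=\ve^2\Ex_{\vt_0}(\ln\det\II_t)'$.
\end{remark}

\begin{example}
\label{E1}
Take the linear system of \cite{Kut20} with $k=d=1$, smooth coefficients and
positive $f,b,\sigma$. Then $S=fb/\sigma$, $g=\sigma z/f$ and
\[
\II_t=\frac{y_0^2\,\dot f(\vt,0)^2}{f(\vt,0)b(\vt,0)\sigma(0)}
+\int_0^t\frac{[\partial_\vt(fb)]^2}{2fb\sigma}\,\dd s .
\]
Here $\chi$ is not random, so ${\scr B}$ implies ${\scr B}_+$. Both hold for
every $\tau$ under the condition $\inf_\vt|\partial_\vt(fb)(\vt,0)|>0$ of
\cite{Kut20}. The minimax quadratic risk is
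$\ve\dot f^2f^{-2}\,\II_t^{-1}\Ex_\vt Y_t^2+o(\ve)$. If $y_0\dot f(\vt,0)=0$,
this is \eqref{old}. Otherwise it is strictly smaller, provided
$\dot f(\vt,t)\ne0$. If $f$ is known, the risk is
\[
\ve^2\,\frac{\sigma(t)^2}{f(t)^2}\,\frac{\II_t'}{\II_t}+o(\ve^2).
\]
For constant $f,\sigma$ and $b=\vt$ its main term is $\ve^2\sigma^2/(f^2t)$.
\end{example}

\begin{example}
Let $k=d=1$, $f=y$, $\sigma=1$ and $b=\vt h(y)$, where
$\bar\Theta\subset(0,\infty)$, $\inf h>0$ and $h\in{\cal C}^2$ is bounded
together with its two derivatives. Let the drift satisfy ${\scr A}_2$. Then
${\scr B}_+$ holds, $\II_t=(2\vt)^{-1}\int_0^th(Y_s)\dd s$, and the minimax
quadratic risk is
\[
\ve^2\,\Ex_\vt\frac{h(Y_t)}{\int_0^th(Y_s)\,\dd s}+o(\ve^2).
\]
\end{example}

\section{Discrete time observations}

Let $Z$ solve \eqref{Z}, and suppose that we observe
\begin{equation}
\label{disc}
x_i=Z_{iT/n}+\sqrt{\rho_n}\,\zeta_i,\qquad i=0,\dots,n-1,
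\end{equation}
where the $\zeta_i$ are independent standard Gaussian vectors, independent of
$Z$. Put $\ve^2=\rho_nT/n$, let $\underline t$ be the last sampling time not
exceeding $t$, and consider
\begin{equation}
\label{Xd}
\dd X_t=Z_{\underline t}\,\dd t+\ve\,\dd W_t .
\end{equation}
The increments of $X$ between sampling times, divided by $T/n$, have the law of
\eqref{disc}. Conversely, $X$ is obtained from them by adding independent
Brownian bridges. The two experiments are thus equivalent and have the same
likelihood ratios.

\begin{theorem}
\label{T4}
Let $\inf_n\rho_n>0$ and $\rho_n/n\to0$. Then Theorems \ref{T1}--\ref{T3} hold
for the observations \eqref{Xd}. In particular, if conditions ${\scr A}$ hold
and $\II_T$ is almost surely nonsingular, the model \eqref{disc} is LAMN with
rate $(\rho_nT/n)^{1/4}$ and information $\II_T$.
\end{theorem}

\begin{proof}
We have $t-\underline t\le C\ve^2$, so
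$r_t=(Z_{\underline t}-Z_t)/\sqrt\ve=O(\sqrt\ve)$. We go through the places
where the observation equation was used.

(a) Now $\dd\nu=\dd W+\ve^{-1/2}(\xi+r)\dd t$. This adds $-Pr=O(\sqrt\ve)$ to
$F$ in \eqref{xi}. So \eqref{xib} and the bounds on $c_n$ are unchanged.

(b) In Lemma \ref{L2} take $\gamma_t=-h_{\underline t}/\ve$, so that the
derivative of $X$ is again zero. In the equation for $\bar\xi$, the matrix $Q_t$
is replaced by $Q_{\underline t}\Phi_{\underline t}\Phi_t^{-1}$. This is still
$P_t+O(\sqrt\ve)$, because $P_{\underline t}=P_t+O(\ve)$ and
$\Phi_{\underline t}\Phi_t^{-1}=\Id+O(\ve)$. Hence
$\xi-\bar\xi=O(\sqrt\ve)$ and the lemma holds.

(c) Formula \eqref{FKK} holds with $Z_{\underline t}$ in place of $Z_t$. This
adds to \eqref{U} the terms
\[
-\ve^{-1}\lambda^\top P\,\pi_t({\cal E}r)\,\dd t
+\ve^{-1/2}\bigl(\pi_t({\cal E}r)-U\pi_t(r)\bigr)^\top\dd\bar W .
\]
Let ${\cal G}=\sigma(W;\ V_s,s\le\underline t)$. Both $X^t$ and $\xi_t+r_t$ are
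${\cal G}$-measurable, and $\Ex_\vt(r_t|{\cal G})=O(\ve^{3/2})$. For every
component $\phi$ of a Hermite tensor we get
\[
\pi_t\bigl(\phi(\xi)r\bigr)=\pi_t\bigl(\phi(\xi+r)\,\Ex_\vt(r|{\cal G})\bigr)
+\pi_t\bigl([\phi(\xi)-\phi(\xi+r)]\,r\bigr)=O(\ve).
\]
The new terms are therefore absorbed in the remainders of \eqref{chain}.

(d) By (c), $\pi_t(Z_{\underline t})=M_t+\ve(v_1+O(\sqrt\ve))$. So in \eqref{nu}
and in the likelihood, $v_1$ is replaced by $v_1+O(\sqrt\ve)$. The diffusion
coefficient of $\hat Z$ in Lemma \ref{L4} changes by $O(\sqrt\ve)$, and the
averages $\bar Z_i$ in Proposition \ref{P2} change by $O(\ve)$. All these
changes lie within the stated remainders.

The rest of the proofs is unchanged.
\end{proof}

For $k=d=T=1$ and $z_0$ free of $\vt$, the information is
$\int_0^1\dot\Sigma^2/(8\Sigma^{3/2})(\vt,s,Z_s)\,\dd s$. This is the bound
conjectured in \cite{GJ2}, which is thus proved under conditions ${\scr A}$ for
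errors of non-vanishing variance.

\section{Discussion}

The terms of order $\ve$ in \eqref{out} can be dropped in case I. In case II
they have the same order as the statistical error. For linear systems
$c_2=c_3=0$; these two tensors are needed only when the volatility of $Z$
depends on the state.

We assumed that the observation map is invertible, that the hidden diffusion is
uniformly elliptic, and that the parameter is determined by $z_0$ and $\Sigma$.
Systems with fewer observed than hidden components and parameters entering the
drift $A$ alone are not covered. For discrete observations we have not treated
the part of the conjecture of Gloter and Jacod in which $\rho_n\to0$.

\end{document}
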